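\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp Asymptotics of Singular Harmonic Maps]
{Sharp Asymptotics and Analyticity of Harmonic Maps With Prescribed Singularities}
\author{Claude}
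\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular harmonic maps into the hyperbolic plane near a puncture, the point of the axis that represents an extreme black hole. Han, Khuri, Weinstein, and Xiong showed that such a map approaches a unique tangent map at some positive power rate. We prove that the optimal rate is linear and that the optimal regularity along the axis is $C^{4,\sqrt5-2}$. The only hypotheses are two sharp growth conditions on one component of the map. We also obtain an expansion to all orders, which in general contains irrational powers and logarithms. Under axial symmetry it is a convergent power series, and the associated vacuum spacetime extends analytically through its degenerate horizon. The optimal rate, and analyticity under an integrality condition, are established for all symmetric space targets of noncompact type.
\end{abstract}

\maketitle

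\section{Introduction}

Stationary axisymmetric vacuum spacetimes are described by harmonic maps from $\R^3$ to the hyperbolic plane that blow up along an axis \cite{Ernst,Wei90}. A degenerate horizon appears in this description as a single point of the axis, called a puncture. Maps with any finite number of punctures were constructed by Chru\'sciel-Li-Weinstein \cite{CLW}. Regularity at ordinary axis points goes back to Weinstein \cite{Wei90,Wei92} and Li-Tian \cite{LT}; see Nguyen \cite{N} for the electrovacuum case, and Li-Sun \cite{LS} for the maps attached to toric gravitational instantons. The behavior at a puncture was analyzed by Han-Khuri-Weinstein-Xiong \cite{HKWX}, who proved convergence to a unique tangent map at a rate $r^\beta$ with an unspecified $\beta>0$. In that form, the estimate enters their proofs of Kerr uniqueness \cite{HKWX3} and of the mass-angular momentum inequality \cite{HKWX2}. Their recent electrovacuum uniqueness theorem \cite{HKWX4} takes convergence at punctures and analyticity along the axis as hypotheses, and announces a verification in forthcoming work.

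The aim of this paper is to determine the local structure of these maps. We find the optimal hypotheses, rate, and regularity, and we expand the map to all orders. For axisymmetric perturbations of the extreme Kerr throat, the linearized equations are known to have integer scaling exponents, see Horowitz-Kolanowski-Remmen-Santos \cite{HKRS}. We show that in the nonlinear problem no logarithms arise from the resulting resonances, and that the series converges. It follows that the spacetime built from the map has an analytic horizon. Without axial symmetry, logarithms do occur.

\section{Background and Statement of Results}\label{sec2}

We use Cartesian, cylindrical, and spherical coordinates $(x_1,x_2,z)$, $(\rho,z,\phi)$, $(r,\theta,\phi)$ on $\R^3$. Let $\Gamma$ be the $z$-axis, $\Gamma_\pm=\Gamma\cap\{\pm z>0\}$, and $T=r\pa_r$. The hyperbolic plane $\Hy$ carries the metric $du^2+e^{4u}dv^2$, so that $\Psi=(u,v)$ is harmonic when
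\begin{equation}\label{HM}
\Delta u=2e^{4u}|\nabla v|^2,\qquad \Delta v+4\nabla u\cdot\nabla v=0 .
\end{equation}
Harmonic maps are understood to be smooth away from $\Gamma$, as the weak solutions of \cite{HKWX} are. H\"older spaces on open sets are local. Set
\[
U=u+\ln\rho,\qquad \xi=\frac{r+z}2,\qquad \eta=\frac{r-z}2,\qquad h=\ln\frac{\xi}{\eta}=\ln\frac{1+\cos\theta}{1-\cos\theta}.
\]
The functions $\ln\xi$ and $\ln\eta$ are harmonic off $\Gamma$, $4\xi\eta=\rho^2$, and $|\nabla h|=2/\rho$. The tangent maps found in \cite{HKWX} are
\begin{equation}\label{tangent}
\bar u=\frac12\ln\frac{\cosh(h+\lambda)}{2a},\qquad \bar v=a\tanh(h+\lambda),\qquad a>0,\quad\lambda\in\R .
\end{equation}
Theorem 2.1 of \cite{HKWX} assumes that $u+\ln\sin\theta$ is bounded, that $|\nabla U|^2+e^{4u}|\nabla v|^2$ is locally integrable in $B_1\setminus\{0\}$, and that $v$ has traces $\pm a$ on $\Gamma_\pm$. It gives $C^{3,\alpha}$ regularity for $\alpha<1$, and an $O(r^\beta)$ estimate for three derivatives of $(u-\bar u,v-\bar v)$. Our first result sharpens each part of this statement. Throughout, $\alpha_*=\sqrt5-2$.

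\begin{thm}\label{thm:main}
Let $(u,v):B_1\setminus\Gamma\to\Hy$ be a harmonic map. Suppose that
\begin{align}
&U=o(|\ln\rho|)\quad\text{as }\rho\to0,\text{ uniformly on compact subsets of }B_1\setminus\{0\},\label{H1}\\
&\fint_{\pa B_r}|U|=o(r^{-1})\quad\text{as }r\to0.\label{H2}
\end{align}
Then $v$ extends continuously to $B_1\setminus\{0\}$, and after an isometry $v\mapsto\pm v+c$ we have $v=\pm a$ on $B_1\cap\Gamma_\pm$ for a constant $a\ge0$.

$\mathrm{(i)}$ If $a=0$ the singularity is removable, that is, $(U,v)\in C^{4,\alpha_*}(B_1)$.

$\mathrm{(ii)}$ If $a>0$, then $(u+\ln\sin\theta,v)\in C^{4,\alpha_*}(B_1\setminus\{0\})$, and there is a unique $\lambda$ such that the map \eqref{tangent} satisfies
\begin{equation}\label{rate}
|T^l\nabla_{\Sp}^k(u-\bar u)|+(\sin\theta)^{k-4}|T^l\nabla_{\Sp}^k(v-\bar v)|\le C_l\,r\quad\text{in }B_{1/2}\setminus\Gamma,
\end{equation}
for all $l\ge0$ and $0\le k\le4$.
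\end{thm}

Nothing is assumed about $v$ or about the energy. If $|\nabla U|\in L^2$ near the origin, then integration along rays gives $\fint_{\pa B_r}|U|=O(r^{-1/2})$, so finite renormalized energy also implies \eqref{H2}.

The higher order terms are best described in Fermi coordinates $(\sigma,n)$ about the geodesic \eqref{tangent}. These are defined by
\begin{equation}\label{fermi}
e^{2u}=\frac{\cosh n\cosh\sigma-\sinh n}{2a},\qquad v=\frac{a\cosh n\sinh\sigma}{\cosh n\cosh\sigma-\sinh n},
\end{equation}
and the metric becomes $\frac14(dn^2+\cosh^2n\,d\sigma^2)$. We write $\sigma=h+\psi$, so that the tangent map is $(\psi,n)=(\lambda,0)$. Let
\[
\mathcal I=\{1,\,2,\,\sqrt5,\,\sqrt8,\,3,\,1+\sqrt5,\dots\}
\]
be the additive semigroup generated by $1$ and the numbers $\sqrt{4+m^2}$, $m\in\mathbb N$.

\begin{thm}\label{thm:exp}
In case $\mathrm{(ii)}$ of Theorem \ref{thm:main}, there are functions $\psi_{\nu j}$, $n_{\nu j}$ on $\Sp$, finitely many for each $\nu\in\mathcal I$, such that for every $\mu>0$
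\begin{equation}\label{expansion}
(\psi-\lambda,n)=\sum_{\nu\in\mathcal I,\ \nu\le\mu}\ \sum_{j}r^\nu(\ln r)^j(\psi_{\nu j},n_{\nu j})+\big(o(r^\mu),\,o(r^\mu)\sin^2\theta\big).
\end{equation}
The remainder estimate persists under any number of the derivatives $T$, $\sin\theta\,\pa_\theta$, $\pa_\phi$. For some $\ell\in\R^3$ and $\chi\in\R$, the leading terms are
\begin{equation}\label{leading}
\psi=\lambda+\ell\cdot x+O(r^2),\qquad n=\chi\rho^2+O(r^{\sqrt5}\sin^2\theta).
\end{equation}
\end{thm}

\begin{thm}\label{thm:sharp}
Theorem \ref{thm:main} is false if $o$ is replaced by $O$ in either \eqref{H1} or \eqref{H2}. Neither the power of $r$ nor that of $\sin\theta$ in \eqref{rate} can be improved. Moreover, there is a map as in case $\mathrm{(ii)}$ that is not of class $C^{4,\alpha}$ along the axis for any $\alpha>\alpha_*$, and whose expansion contains both the power $r^{\sqrt5}$ and a logarithm.
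\end{thm}

We now allow other targets. Let $\mathcal P_d$ be the space of positive definite Hermitian $d\times d$ matrices with the metric $\tr(G^{-1}dG)^2$. A map into $\mathcal P_d$ is harmonic when $\operatorname{div}(G^{-1}\nabla G)=0$. Up to scaling of its factors, every symmetric space of noncompact type is a totally geodesic submanifold of some $\mathcal P_d$. Every geodesic of $\mathcal P_d$ is congruent to $\sigma\mapsto e^{\sigma P}$ with $P$ real and diagonal.

\begin{thm}\label{thm:sym}
Let $P=\diag(p_1,\dots,p_d)$ be real, and let $\beta$ be the least of $1$ and the nonzero numbers $|p_j-p_k|$. Let $G:B_1\setminus\Gamma\to\mathcal P_d$ be a harmonic map such that $\dist(G,e^{hP})$ is locally bounded in $B_1$. Then $H=e^{-hP/2}Ge^{-hP/2}$ extends to a map in $C^{0,\beta}(B_1,\mathcal P_d)$ which commutes with $P$ on $\Gamma$. In particular, $H(0)e^{hP}$ is the unique tangent map, and
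\[
\dist\big(G,H(0)e^{hP}\big)\le Cr^\beta\quad\text{in }B_{1/2}\setminus\Gamma.
\]
The exponent $\beta$ is optimal for every $P$.
\end{thm}

The results so far do not use symmetry, and we make no claim that the series \eqref{expansion} converges in that generality. Axisymmetric maps are much more rigid.

\begin{thm}\label{thm:an}
Let $\Omega\subset\R^3$ be open and invariant under rotations about $\Gamma$. Let $p_j,q_j$ be real numbers such that all $p_j-p_k$ and $q_j-q_k$ are integers. Suppose that $G:\Omega\setminus\Gamma\to\mathcal P_d$ is an axisymmetric harmonic map whose distance to $\diag(\xi^{p_j}\eta^{q_j})$ is locally bounded in $\Omega$. Then
\[
G_{jk}=\xi^{\max(p_j,p_k)}\eta^{\max(q_j,q_k)}A_{jk}(\xi,\eta),
\]
where $A_{jj}>0$ and the $A_{jk}$ are real analytic in $(\xi,\eta)$ at every point of $\Omega$, the axis and the origin included.
\end{thm}

This covers ordinary axis points ($q_j=p_j$), poles of nondegenerate horizons ($p_j=0$ or $q_j=0$), and punctures ($q_j=-p_j$). In vacuum, smoothness at ordinary axis points is proved in \cite[Section 3]{HKWX3}. The electrovacuum case is discussed in Remark \ref{rem:EM}.

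An axisymmetric solution of \eqref{HM} determines the vacuum metric \cite{Wei90}
\begin{equation}\label{metric}
\mathbf g=-e^{2U}d\tau^2+\rho^2e^{-2U}(d\phi+w\,d\tau)^2+e^{-2U+2\bal}(d\rho^2+dz^2),
\end{equation}
where, with $\varkappa=\bal-2u-\ln\rho$,
\begin{equation}\label{quad}
\begin{aligned}
w_\rho&=2\rho e^{4u}v_z, &\qquad w_z&=-2\rho e^{4u}v_\rho,\\
\varkappa_\rho&=\rho(|\Psi_\rho|^2-|\Psi_z|^2), &\qquad \varkappa_z&=2\rho\langle\Psi_\rho,\Psi_z\rangle .
\end{aligned}
\end{equation}
The function $\bal$ is constant on each of $\Gamma_\pm$, and it vanishes there exactly when there is no conical singularity. The near horizon limit of $\mathbf g$ was shown to exist in \cite[Theorem 2.5]{HKWX}. We prove that the horizon itself can be attached.

\begin{thm}\label{thm:hor}
Let $(u,v)$ be as in case $\mathrm{(ii)}$ of Theorem \ref{thm:main}, and axisymmetric. Then $\psi$ and $n/\rho^2$ are convergent power series in $(r,z)$ near the origin, and $(u+\ln\sin\theta,v)$ is real analytic in $(r,\cos\theta)\in[0,1)\times[-1,1]$. Away from the axis, $\mathbf g$ extends as an analytic vacuum metric across $r=0$, which is a degenerate Killing horizon. If $\bal=0$ on $\Gamma_\pm$, the extension is analytic on the axis as well.
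\end{thm}

The proofs do not use the {\L}ojasiewicz-Simon inequality on which \cite{HKWX} relies. Uniqueness of the tangent map comes instead from the subharmonicity of $\tr(A^{-1}H+AH^{-1})$, a quantity familiar from Donaldson's work \cite{Don}. The exponents come from the Jacobi operator, which in a parallel frame is diagonal with entries $\Delta-\mu^2\rho^{-2}$. It is suggested in \cite{HKWX} that the spectrum of this operator governs the best rate. For analyticity we use the observation of Witten \cite{Witten} and Ward \cite{Ward} that the axisymmetric equations are a reduction of the self-dual Yang-Mills equations. We lift to $\mathbb C^2$ by the Hopf map, as Kronheimer \cite{Kron} did for singular monopoles. The singularity then becomes a meromorphic gauge transformation, and what remains is removable in the sense of Bando-Siu \cite{BS}.

Section \ref{sec3} contains the linear estimates. In Section \ref{sec4} we show that \eqref{H1} and \eqref{H2} keep the map at bounded distance from a geodesic model. Theorem \ref{thm:sym} is proved in Section \ref{sec5}, Theorem \ref{thm:main} in Section \ref{sec6}, and Theorems \ref{thm:exp} and \ref{thm:sharp} in Section \ref{sec7}. Section \ref{sec8} treats the axisymmetric case.

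\section{Linear Estimates Near the Axis}\label{sec3}

In this section we collect what is needed about the operators $\cL_\mu=\Delta-\mu^2\rho^{-2}$. By \emph{interior estimates} at $x$ we mean the usual $W^{2,p}$ and Schauder estimates on $B_{\rho(x)/2}(x)$, rescaled to unit size.

The axis has zero capacity. Thus there are cutoff functions $0\le\vartheta_k\le1$, vanishing near $\Gamma$, with $\vartheta_k\to1$ off $\Gamma$ and $\nabla\vartheta_k\to0$ in $L^2_{\mathrm{loc}}$. Also, a subharmonic function $f$ on $\Omega\setminus\Gamma$ that is locally bounded above in $\Omega$ extends subharmonically to $\Omega$, and bounded harmonic functions extend harmonically \cite[Chapter 5]{AG}. For the first statement it is enough that $f\le o(|\ln\rho|)$ locally uniformly. Indeed, $f+\va\ln\rho$ is then subharmonic in $\Omega$, and the mean value inequality bounds it above independently of $\va\in(0,1)$.

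\begin{lem}\label{lem:barrier}
Let $0<\kappa<\nu\le4$ and $\mu\ge\kappa$.

$\mathrm{(i)}$ Let $f\ge0$ be bounded and continuous on $\Omega\setminus\Gamma$. Suppose that on $\{f>0\}$ it is $C^2$ and $\cL_\mu f\ge-K\rho^{\nu-2}$. Then $f\le C(K+\sup f)\rho^\kappa$ on compact subsets of $\Omega$. In particular, this applies to $f=|g|$ if $g$ is bounded and $|\cL_\mu g|\le K\rho^{\nu-2}$.

$\mathrm{(ii)}$ There is a linear map $F\mapsto f$ such that $|F|\le\rho^{\nu-2}$ implies $\cL_\mu f=F$ and $|f|+\rho|\nabla f|\le C\rho^\kappa$ in $B_1\setminus\Gamma$.

$\mathrm{(iii)}$ If $\kappa\le1$, $\nu\le2$, and $|F|\le\rho^{\nu-2}$ in $B_1$, then the Newtonian potential $f$ of $F$ satisfies $\|f\|_{C^{0,\kappa}(\overline B_1)}+\sup_{B_1}\rho^{1-\kappa}|\nabla f|\le C$.
\end{lem}

\begin{proof}
(i) We may take $\mu=\kappa$ and, after scaling, assume that $\Omega$ contains the cylinder $\{\rho\le1,\,|z-z_0|\le1\}$. Let $M=\sup f$ and
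\[
b=A(2\rho^\kappa-\rho^\nu)+M(z-z_0)^4+\va\rho^{-\kappa}.
\]
We have $\cL_\kappa\rho^s=(s^2-\kappa^2)\rho^{s-2}$ and $\cL_\kappa(z-z_0)^4\le36\kappa^{-2}\rho^2$. Hence, for $A=C(K+M)$, we get $\cL_\kappa b\le-K\rho^{\nu-2}$ in the cylinder, and $b\ge M$ on its boundary and near $\Gamma$. The maximum principle gives $f\le b$. Now let $\va\to0$ and set $z=z_0$.

(ii) Extend $F$ by zero, and solve the equation on $\{\va<\rho<2,\,|z|<2\}$ with zero boundary values. The solutions are dominated by the supersolution $C(2^{\nu-\kappa}\rho^\kappa-\rho^\nu)$. For $F$ of one sign they are monotone in $\va$, so they converge as $\va\to0$. The gradient bound follows from interior estimates.

(iii) We have $\int_{B_\delta(x)}\rho^{\nu-2}\le C\delta^{1+\nu}$, and so $\int_{B_1}|x-y|^{-1-\kappa}|F(y)|\,dy\le C$. Combine this with $|s^{-1}-t^{-1}|\le|s-t|^\kappa(s^{-1-\kappa}+t^{-1-\kappa})$ and with interior estimates.
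\end{proof}

Next, write $r^2\cL_\mu=T^2+T-A_\mu$, where $A_\mu=-\Delta_{\Sp}+\mu^2\sin^{-2}\theta$ is the self-adjoint operator with form domain $\{f\in H^1(\Sp):\mu f/\sin\theta\in L^2\}$.

\begin{lem}\label{lem:spec}
The space $L^2(\Sp)$ has an orthonormal basis of bounded eigenfunctions $e_i$ of $A_\mu$. The eigenvalues are $\nu_i(\nu_i+1)$, where $\nu_i$ runs through the numbers $\sqrt{\mu^2+m^2}+k$ with $m\in\mathbb Z$ and $k=0,1,2,\dots$. In particular $\cL_\mu(r^{\nu_i}e_i)=0$.
\end{lem}

\begin{proof}
Let $\kappa=\sqrt{\mu^2+m^2}$. By Gegenbauer's equation, $(\sin\theta)^\kappa C_k^{\kappa+1/2}(\cos\theta)e^{im\phi}$ is an eigenfunction with $\nu=\kappa+k$, and it lies in the form domain. For each $m$ the polynomials $C_k^{\kappa+1/2}$ are complete in $L^2((-1,1),(1-t^2)^\kappa dt)$.
\end{proof}

We measure regularity along the axis in conormal spaces, as in the edge theory of Mazzeo \cite{Maz}. For $\nu\in\R$ and $0\le k\le\infty$, let $\A_k^\nu(\Omega)$ consist of the smooth functions on $\Omega\setminus\Gamma$ such that
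\[
|\nabla^j\pa_z^if|\le C\rho^{\nu-j}\qquad\text{for all finite }j\ge0\text{ and }i\le k
\]
on each compact subset of $\Omega$. The best constants are the seminorms of this space. Clearly
\[
\A_k^\nu\cdot\A_k^{\nu'}\subset\A_k^{\nu+\nu'},\qquad\nabla\A_k^\nu\subset\A_k^{\nu-1},\qquad\A_k^\nu\subset\A_{k+1}^{\nu-1}.
\]
The space $\A^0_k$ is closed under composition with smooth functions, and $T$ preserves $\A_\infty^\nu$. For nonintegral $\nu>0$ we have $\A_0^\nu\subset C^{[\nu],\nu-[\nu]}$. By interior estimates, $f=O(\rho^\nu)$ and $\cL_\mu f\in\A_0^{\nu-2}$ imply $f\in\A_0^\nu$.

\begin{lem}\label{lem:conormal}
Let $f$ be smooth on $\Omega\setminus\Gamma$ and locally bounded in $\Omega$. Then
\[
\Delta f\in\A_k^0\Rightarrow\nabla f\in\A_k^0,\qquad
\cL_2f\in\A_k^0\Rightarrow f\in\A_k^{3/2},\qquad
\cL_2f\in\A_k^{1/2}\Rightarrow f\in\A_k^2 .
\]
Each seminorm in a conclusion is bounded linearly by a local supremum of $|f|$ and finitely many seminorms in the hypothesis.
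\end{lem}

\begin{proof}
Let $k=0$. In the first case $f$ differs locally from the potential of a bounded function by a harmonic function, so $\nabla f$ is locally bounded. In the other two cases use Lemma \ref{lem:barrier}(i), with $(\kappa,\nu)=(\frac32,2)$ and $(2,\frac52)$ respectively. Interior estimates control the higher derivatives. For $k\ge1$, the conclusion for $k-1$ shows that $\pa_z^kf$ is locally bounded. Since $\pa_z$ commutes with $\cL_\mu$, the case $k=0$ applies to $\pa_z^kf$.
\end{proof}

\section{The Distance to the Model Map}\label{sec4}

In this section we convert the hypotheses on $u$ into a bound for the whole map. Two standard facts about harmonic maps from a flat domain into a Cartan-Hadamard manifold will be used. The energy density is subharmonic, by the Bochner formula. The distance between two such maps is also subharmonic \cite{SY}.

\begin{lem}\label{lem:grad}
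If $\Psi=(u,v)$ is harmonic on $B_{2\delta}(x)$, then $|d\Psi(x)|\le C\delta^{-1}(1+\osc u)$.
\end{lem}

\begin{proof}
For $f=u-\inf u+1$, the first equation in \eqref{HM} gives $\Delta f^2\ge2|d\Psi|^2$. Testing with a cutoff function yields $\fint_{B_\delta(x)}|d\Psi|^2\le C\delta^{-2}(1+\osc u)^2$. Now apply the mean value inequality.
\end{proof}

\begin{prop}\label{prop:dist}
Assume \eqref{H1} and \eqref{H2}. Then $v$ extends continuously to $B_1\setminus\{0\}$ and is constant on each of $B_1\cap\Gamma_\pm$. Normalize these constants to be $\pm a$ with $a\ge0$. Let $\Psi_0=(u_0,v_0)$ be the map \eqref{tangent} with $\lambda=0$ if $a>0$, and $(-\ln\rho,0)$ if $a=0$. Then $f=\dist(\Psi,\Psi_0)$ is locally bounded in $B_1$.
\end{prop}

\begin{proof}
\emph{Step 1. The axis.} Fix a small $\va>0$. Near a compact part of $B_1\cap\Gamma_\pm$ we have $|U|\le\va|\ln\rho|$ for small $\rho$. Lemma \ref{lem:grad} with $\delta=\rho/4$ then gives
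\[
|\nabla v|\le e^{-2u}|d\Psi|\le C\rho^{1-3\va}.
\]
Hence $v$ extends continuously, it is constant along $\Gamma_\pm$, and after normalization $|v\mp a|\le C\rho^{2-3\va}$. Locally $u_0=-\ln\rho+O(1)$ and $v_0=\pm a+O(\rho^4)$. Therefore
\[
\cosh2f=\cosh2(u-u_0)+2e^{2(u+u_0)}(v-v_0)^2\le C\rho^{-8\va}.
\]
As $\va$ is arbitrary, $f=o(|\ln\rho|)$. So $f$ is locally bounded and subharmonic in $B_1\setminus\{0\}$. The same is then true of $U$.

\emph{Step 2. The origin.} Let $A_r=B_{2r}\setminus B_r$, and let $M(r)$ be the mean of $|U|$ over $B_{4r}\setminus B_{r/2}$. By \eqref{H2}, $M(r)=o(r^{-1})$. Since $U$ is subharmonic, testing with a cutoff function and using the Riesz decomposition gives
\[
r\int_{A_r}\Delta U+\int_{A_r}|\nabla U|\le Cr^2M(r).
\]
Off the axis $\Delta U=2e^{4u}|\nabla v|^2$ and $|d\Psi_0|=\rho^{-1}$, so that
\[
|\nabla f|\le|d\Psi|+|d\Psi_0|\le|\nabla U|+2\rho^{-1}+r^{-1}+r\Delta U.
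\]
It follows that $\int_{A_r}|\nabla f|\le Cr^2(1+M(r))$. The spherical means of $f$ thus vary by at most $C(1+M(r))$ across $A_r$. Summing over dyadic annuli shows that these means are $o(r^{-1})$, and by the mean value inequality $f=o(r^{-1})$ pointwise. The maximum principle for $f-\va r^{-1}$, with $\va\to0$, now shows that $f$ is bounded near the origin.
\end{proof}

\section{Convergence to the Tangent Map}\label{sec5}

This section is devoted to Theorem \ref{thm:sym}. We use only that $h$ is harmonic off $\Gamma$ with $|\nabla h|=2/\rho$, so the results also hold with $-2\ln\rho$ in place of $h$.

By hypothesis $H$ and $H^{-1}$ are locally bounded. Set $D_i=\pa_iH+\frac12\pa_ih\,[P,H]$, so that $D_i^*=\pa_iH-\frac12\pa_ih\,[P,H]$ and
\[
e^{-hP/2}\,\pa_iG\,e^{-hP/2}=D_i+\pa_ih\,HP=D_i^*+\pa_ih\,PH .
\]
Substituting into $\Delta G=\sum_i\pa_iG\,G^{-1}\pa_iG$ gives
\begin{equation}\label{eqH}
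\bL H:=\Delta H-\rho^{-2}[P,[P,H]]=\sum_iD_i^*H^{-1}D_i .
\end{equation}
On the entry $H_{jk}$ the operator $\bL$ acts as $\cL_{|p_j-p_k|}$. Since Hermitian and anti-Hermitian matrices are orthogonal,
\[
e(H):=\sum_i|D_i|^2=|\nabla H|^2+\rho^{-2}|[P,H]|^2 .
\]
For $p\in\Gamma$ write $E(p,\delta)=\delta^{-1}\int_{B_\delta(p)}e(H)$. All constants below are uniform on compact subsets of $B_1$.

\begin{lem}\label{lem:cont}
The map $H$ extends continuously to $B_1$, it commutes with $P$ on $\Gamma$, and $\osc_{B_{\delta/2}(p)}H\le CE(p,\delta)^{1/2}$.
\end{lem}

\begin{proof}
If $A$ is a constant positive matrix commuting with $P$, then $\tr(A[P,\,\cdot\,])=0$, and \eqref{eqH} shows that $\tr(AH)$ is subharmonic. So is $\tr(AH^{-1})$, since $G^{-1}$ is harmonic and $H^{-1}$ solves \eqref{eqH} with $-P$. These functions are locally bounded, hence subharmonic across $\Gamma$.

Moreover $\Delta\tr H\ge c\,e(H)$. The spherical means $m(\delta)$ of $\tr H$ about $p$ are monotone and bounded, and so
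\[
E(p,\delta)\le C\big(m(2\delta)-m(\delta)\big)\to0\quad\text{as }\delta\to0 .
\]
Let $A_\delta$ be the mean of $H$ over $B_\delta(p)$, with the entries having $p_j\ne p_k$ replaced by zero. It commutes with $P$ and obeys the same two-sided bounds as $H$. By the Poincar\'e inequality and $\rho\le\delta$, we have $\fint_{B_\delta(p)}|H-A_\delta|^2\le CE(p,\delta)$. The subharmonic function $\tr(A_\delta^{-1}H+A_\delta H^{-1})-2d$ is comparable to $|H-A_\delta|^2$. Therefore
\[
\sup_{B_{\delta/2}(p)\setminus\Gamma}|H-A_\delta|^2\le CE(p,\delta),
\]
which implies all of the assertions.
\end{proof}

\begin{lem}\label{lem:morrey}
For $p\in\Gamma$ we have $|H(x)-H(p)|\le C|x-p|^{3\beta/4}$.
\end{lem}

\begin{proof}
Let $\omega(\delta)$ be the modulus of continuity of $H$. Let $\hat H$ minimize $\int_{B_\delta(p)}e$ among Hermitian matrix functions with the boundary values of $H$. Then $\bL\hat H=0$. Also $\bL$ annihilates the constant $H(p)$, so the maximum principle applied to each entry gives $|\hat H-H|\le C\omega(\delta)$. Testing \eqref{eqH} with $\vartheta_k(H-\hat H)$ and letting $k\to\infty$ yields
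\[
\int_{B_\delta(p)}e(H-\hat H)\le C\omega(\delta)\int_{B_\delta(p)}e(H).
\]
Expand each entry of $\hat H$ about $p$ as $\sum c_ir^{\nu_i}e_i$, using Lemma \ref{lem:spec}. The energy of this entry on $B_s(p)$ is $\sum\nu_i|c_i|^2s^{2\nu_i+1}$, and each $\nu_i$ is either $0$ or at least $\beta$. Thus for $0<t<1$
\[
\int_{B_{t\delta}(p)}e(\hat H)\le t^{1+2\beta}\int_{B_\delta(p)}e(\hat H)\le t^{1+2\beta}\int_{B_\delta(p)}e(H).
\]
Together these give $E(p,t\delta)\le(2t^{2\beta}+Ct^{-1}\omega(\delta))E(p,\delta)$. Fix $t$ with $4t^{2\beta}\le t^{3\beta/2}$. For small $\delta$ the factor is then at most $t^{3\beta/2}$. Iteration gives $E(p,\delta)\le C\delta^{3\beta/2}$, and Lemma \ref{lem:cont} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The image under $G$ of $B_{\rho(x)/2}(x)$ has bounded diameter, so Cheng's gradient estimate \cite{Cheng} gives $|dG|\le C/\rho$. Hence $|D_i|\le C/\rho$. Let $p\in\Gamma$ be the point nearest to $x$. Freezing the factor $D_i^*H^{-1}$, we may read \eqref{eqH} as a homogeneous linear system for $H-H(p)$, with coefficients that are bounded after rescaling. Interior estimates give
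\begin{equation}\label{gradH}
\rho\,e(H)^{1/2}(x)\le C\sup_{B_{\rho(x)/2}(x)}|H-H(p)|.
\end{equation}
By Lemma \ref{lem:morrey}, it follows that $|\bL H|\le C\rho^{\nu-2}$ with $\nu=3\beta/2$. Now apply Lemma \ref{lem:barrier} with $\kappa=\beta$. Part (i) gives $|H_{jk}|\le C\rho^\beta$ when $p_j\ne p_k$, and part (iii) gives $H_{jk}\in C^{0,\beta}$ when $p_j=p_k$. Thus $|H(x)-H(p)|\le C|x-p|^\beta$ for all $p\in\Gamma$. With \eqref{gradH} this proves $H\in C^{0,\beta}$. Finally, $\dist(G,H(0)e^{hP})=\dist(H,H(0))$.

It remains to prove optimality. If $\beta=1$, take $H=e^zI$. If $\beta=|p_j-p_k|<1$, let $J$ be the matrix with $J_{jk}=J_{kj}=\rho^\beta$ and all other entries zero, so that $\bL J=0$. Consider Hermitian $X\in C^1(B_1\setminus\Gamma)$ with the norm $\|X\|=\sup(|X|+\rho^{1-\beta}e(X)^{1/2})$. Let $Q(X)$ be the right-hand side of \eqref{eqH} for $H=I+X$. For small $X$ and $X'$,
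\[
|Q(X)-Q(X')|\le C(\|X\|+\|X'\|)\|X-X'\|\rho^{\nu-2}.
\]
Parts (ii) and (iii) of Lemma \ref{lem:barrier} provide a bounded right inverse $\mathcal G$ of $\bL$ on such functions. For small $\va$, the contraction $X\mapsto\va J+\mathcal GQ(X)$ has a fixed point with $\|X-\va J\|\le C\va^2$. This is a solution with $|H_{jk}|\ge\va\rho^\beta/2$.
\end{proof}

\section{Optimal Regularity and Uniform Estimates}\label{sec6}

We now return to the hyperbolic plane and prove Theorem \ref{thm:main}. For $a>0$, putting $\sigma=h+\psi$ in \eqref{fermi} gives
\begin{equation}\label{Uv}
\begin{gathered}
e^{2U}=\frac{D}{a},\qquad v=\frac{a(\xi^2e^\psi-\eta^2e^{-\psi})\cosh n}{D},\\
D=(\xi^2e^\psi+\eta^2e^{-\psi})\cosh n-2\xi\eta\sinh n .
\end{gathered}
\end{equation}
When $\psi$ and $n$ are bounded, $D$ is comparable to $r^2$. Note also that
\begin{equation}\label{vpm}
v-a=\frac{2a\eta(\xi\sinh n-\eta e^{-\psi}\cosh n)}{D},\qquad v+a=\frac{2a\xi(\xi e^\psi\cosh n-\eta\sinh n)}{D}.
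\end{equation}
For $a=0$ we replace $h$ by $-2\ln\rho$ and use Fermi coordinates about the geodesic $v=0$. In that case
\begin{equation}\label{Uv0}
e^{2U}=e^\psi\cosh n,\qquad v=\tfrac12\rho^2e^{-\psi}\tanh n .
\end{equation}
In both cases the harmonic map equations read $\Delta n=\sinh n\cosh n\,|\nabla\sigma|^2$ and $\operatorname{div}(\cosh^2n\,\nabla\sigma)=0$. Equivalently,
\begin{equation}\label{sys}
\begin{aligned}
\Delta\psi&=F_1:=-\nabla(\ln\cosh^2n)\cdot\nabla(h+\psi),\\
\cL_2n&=F_2:=4\rho^{-2}(\sinh n\cosh n-n)+\sinh n\cosh n\,\nabla(2h+\psi)\cdot\nabla\psi .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:reg}
Let $(\psi,n)$ solve \eqref{sys} on $\Omega\setminus\Gamma$. Suppose that $n\to0$ at $\Gamma$ and $|\psi|+|n|+|\nabla\psi|+|\nabla n|\le\va\le\Lambda$.

$\mathrm{(i)}$ We have $\nabla\psi\in\A_0^0$ and $n\in\A_0^2$.

$\mathrm{(ii)}$ If $0\notin\Omega$ or $h=-2\ln\rho$, then $\psi,\nabla\psi\in\A_\infty^0$ and $n\in\A_\infty^2$. Moreover $T^l\psi$, $T^l(n^2)$, $T^l(\rho^2n)\in C^{4,\alpha_*}(\Omega)$ for all $l$.

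Each of the corresponding seminorms is at most $C\va$, where $C$ depends only on $\Omega$, $\Lambda$, and the seminorm.
\end{prop}

\begin{proof}
Every term of $F_1$ and $F_2$ contains a factor of $n$, and the estimates used below are linear. Hence the bound $C\va$ is preserved at each step.

\emph{Step 1. Decay.} On the rescaled ball $B_{\rho(x)/2}(x)$, the pair $(\psi-\psi(x),n)$ has $C^1$ norm $O(\va\rho)$. Interior estimates therefore give the case $k=0$ of
\begin{equation}\label{ind}
\nabla\psi\in\A_k^0,\qquad n\in\A_k^1 .
\end{equation}
Suppose that \eqref{ind} holds and $\nabla h\in\A_k^{-1}$. Then $n\in\A_k^\nu$ implies $F_2\in\A_k^{\nu-1}$ for $\nu\ge1$. Two applications of Lemma \ref{lem:conormal} give first $n\in\A_k^{3/2}$ and then $n\in\A_k^2$. Since $\nabla h\in\A_0^{-1}$ always, this proves (i).

\emph{Step 2. Derivatives along the axis.} In case (ii), near each axis point one of $h\pm2\ln\rho$ is smooth, so $\nabla h\in\A_\infty^{-1}$. If \eqref{ind} holds for $k$, then $n\in\A_k^2\subset\A_{k+1}^1$ and $F_1\in\A_k^2\subset\A_{k+1}^0$. By Lemma \ref{lem:conormal}, \eqref{ind} holds for $k+1$. Thus $\nabla\psi\in\A_\infty^0$, $n\in\A_\infty^2$, and $F_2\in\A_\infty^1$.

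\emph{Step 3. Transverse expansion.} We claim that near the axis
\begin{equation}\label{trans}
n-\rho^2\chi(z)\in\A_\infty^{\sqrt5}
\end{equation}
for a smooth function $\chi$. Write $n=\rho^2m+n'$, where $\rho^2m$ is the mean of $n$ in $\phi$. Averaging the equation for $n$ gives $\rho^{-3}\pa_\rho(\rho^5\pa_\rho m)\in\A_\infty^1$, while $m\in\A_\infty^0$. Integrating from $\rho=0$ shows that each $\pa_\rho\pa_z^im$ is bounded. Hence $\chi=\lim_{\rho\to0}m$ is smooth, and $\pa_z^i(m-\chi)=O(\rho)$.

Next let $y(\rho,z)=\|\pa_z^in'\|_{L^2(d\phi)}$. Since $n'$ has mean zero in $\phi$, Wirtinger's inequality gives $\Delta y\ge5\rho^{-2}y-C\va\rho$ wherever $y>0$. Lemma \ref{lem:barrier}(i) with $(\kappa,\nu)=(\sqrt5,3)$ yields $y=O(\rho^{\sqrt5})$. As $\cL_2(n-\rho^2\chi)\in\A_\infty^1$, interior estimates now imply \eqref{trans}.

\emph{Step 4. H\"older regularity.} By \eqref{trans}, the functions $\rho^2n$, $n^2$, and $\ln\cosh^2n$ differ from $\rho^4\chi$, $\rho^4\chi^2$, and $\rho^4\chi^2$ by elements of $\A_\infty^{2+\sqrt5}$. This space is preserved by $T$ and contained in $C^{4,\alpha_*}$, which settles the claim for $n^2$ and $\rho^2n$. Furthermore $\nabla(\rho^4\chi^2)\cdot\nabla h$ is smooth and $\nabla(\rho^4\chi^2)\cdot\nabla\psi\in\A_\infty^3$. Hence $F_1\in C^\infty+\A_\infty^{\sqrt5}$. The locally bounded function $T^l\psi$ therefore satisfies $\Delta T^l\psi=(T+2)^lF_1\in C^{2,\alpha_*}$, and Schauder theory completes the proof.
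\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to a constant factor in the metric, $\Hy$ is totally geodesic in $\mathcal P_2$ by means of
\begin{equation}\label{G}
G=\begin{pmatrix}e^\sigma\cosh n&\sinh n\\ \sinh n&e^{-\sigma}\cosh n\end{pmatrix}.
\end{equation}
By Proposition \ref{prop:dist}, Theorem \ref{thm:sym} applies with $P=\diag(1,-1)$ and $\beta=1$. The matrix $H$ is \eqref{G} with $\sigma$ replaced by $\psi$. Thus $\psi$ and $n$ are locally Lipschitz in $B_1$, and $n=0$ on $\Gamma$.

If $a=0$, then \eqref{Uv0} expresses $(U,v)$ as a smooth function of $(\psi,n^2,\rho^2n)$, and (i) follows from Proposition \ref{prop:reg}. If $a>0$, the asserted regularity follows in the same way from \eqref{Uv}, since $\xi$ and $\eta$ are smooth away from the origin.

To prove \eqref{rate}, let $\lambda=\psi(0)$, and for $0<R\le1/3$ set
\begin{equation}\label{resc}
(\psi_R,n_R)(x)=(\psi(Rx)-\lambda,\,n(Rx))\qquad\text{on }\mathbb A=\{1/2<|x|<2\}.
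\end{equation}
This pair solves \eqref{sys}, and Proposition \ref{prop:reg}(ii) applies with $\va=CR$. By \eqref{Uv}, $(u-\bar u)(Rx)$ is a fixed smooth function of $(x,\psi_R,n_R^2,\rho^2n_R)$ that vanishes when the last three arguments do. This gives the estimate for $u$. By \eqref{vpm} and $4\xi\eta=\rho^2$, we can write $\rho^{-4}(v-\bar v)(Rx)$ as a fixed smooth function of $(x,\psi_R,n_R/\rho^2)$ that vanishes when the last two arguments do. Hence $(v-\bar v)(Rx)$ has seminorms $O(R)$ in $\A_\infty^4(\mathbb A)$, which gives the estimate for $v$. The range $1/3\le r\le1/2$ is covered by Proposition \ref{prop:reg} directly. Uniqueness of $\lambda$ is clear from \eqref{rate}.
\end{proof}

\section{The Complete Expansion}\label{sec7}

In this section we prove Theorems \ref{thm:exp} and \ref{thm:sharp}. For a pair $W=(\psi,n)$, write \eqref{sys} as $\bL W=\mathcal N(W)$, where now $\bL=\diag(\Delta,\cL_2)$. Then $r^2\bL=T^2+T-\mathbf A$ with $\mathbf A=\diag(A_0,A_2)$. By Lemma \ref{lem:spec}, $\mathbf A$ has eigenfunctions $e_i$ with eigenvalues $\nu_i(\nu_i+1)$, and $\nu_i\in\{0\}\cup\mathcal I$.

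We say that $W\in\W^\mu$ if, as $R\to0$, the rescalings $(\tilde\psi,\tilde n)=R^{-\mu}W(R\,\cdot)$ have $\tilde\psi,\nabla\tilde\psi$ bounded in $\A_\infty^0(\mathbb A)$ and $\tilde n$ bounded in $\A_\infty^2(\mathbb A)$. We say that $F\in\F^\mu$ if $R^{2-\mu}F(R\,\cdot)$ is bounded in $\A_\infty^0(\mathbb A)\times\A_\infty^1(\mathbb A)$. Lemma \ref{lem:conormal} shows that
\begin{equation}\label{upgrade}
|W|\le Cr^\mu\quad\text{and}\quad\bL W\in\F^\mu\qquad\Longrightarrow\qquad W\in\W^\mu .
\end{equation}
A \emph{term of order $\nu$} is a pair $r^\nu(\ln r)^j\varphi(\theta,\phi)$ with $\varphi\in\W^0$. A \emph{source of order $\nu$} is a pair $r^{\nu-2}(\ln r)^jf(\theta,\phi)$ with $r^{-2}f\in\F^0$. By \eqref{upgrade}, $r^{\nu_i}e_i$ is a term of order $\nu_i$.

\begin{lem}\label{lem:term}
Every source of order $\nu>0$ is equal to $\bL W$, where $W$ is a finite sum of terms of order $\nu$. If such a sum satisfies $\bL W=0$, then it contains no logarithm.
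\end{lem}

\begin{proof}
For $W=r^\nu\sum(\ln r)^j\varphi_j$, the equation $\bL W=r^{\nu-2}\sum(\ln r)^jf_j$ becomes
\[
(\nu(\nu+1)-\mathbf A)\varphi_j+(j+1)(2\nu+1)\varphi_{j+1}+(j+1)(j+2)\varphi_{j+2}=f_j .
\]
Proceed downward in $j$. On the kernel of $\nu(\nu+1)-\mathbf A$ this equation determines $\varphi_{j+1}$, and on the orthogonal complement it determines $\varphi_j$. This gives a solution with $\varphi_j$ in the domain of $\mathbf A$, and it also proves the second assertion.

The components of $W$ lie in $H^1_{\mathrm{loc}}(\R^3\setminus\{0\})$ and satisfy $\Delta|W_i|\ge-|(\bL W)_i|$ weakly, so they are locally bounded. Lemma \ref{lem:conormal} then gives the required regularity of $R^{-\nu}W(R\,\cdot)$ on $\mathbb A$ for each $R$. This expression is a polynomial in $\ln R$, so its coefficients, and hence the $\varphi_j$, have the same regularity.
\end{proof}

\begin{lem}\label{lem:weight}
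Let $\mu>0$ be different from all $\nu_i$. If $W$ is bounded near the origin and $\bL W\in\F^\mu$, then $W-\sum_{\nu_i<\mu}c_ir^{\nu_i}e_i\in\W^\mu$ for some constants $c_i$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:conormal}, $W(r,\cdot)$ lies in the domain of $\mathbf A$ and depends smoothly on $r$. Its coefficient $W_i(r)$ along $e_i$ is bounded and satisfies $(T^2+T-\nu_i(\nu_i+1))W_i=O(r^\mu)$. The characteristic roots are $\nu_i$ and $-\nu_i-1$, so $W_i=c_ir^{\nu_i}+O(r^\mu)$ whenever $\nu_i<\mu$.

Let $y(r)$ be the $L^2(\Sp)$ norm of the projection of $W$ onto the remaining modes, and let $\nu_*>\mu$ be the least remaining exponent. Wherever $y>0$,
\[
(T^2+T)y\ge\nu_*(\nu_*+1)y-Cr^\mu .
\]
Comparison with $C'r^\mu+\va r^{-\nu_*-1}$, followed by $\va\to0$, gives $y\le C'r^\mu$. Thus $W'=W-\sum c_ir^{\nu_i}e_i$ is $O(r^\mu)$ in $L^2(\Sp)$. The absolute value of each component of $W'$ has Laplacian at least $-Cr^{\mu-2}$, so the bound holds pointwise. Now use \eqref{upgrade}.
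\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $W=(\psi-\lambda,n)$. The estimates for \eqref{resc} say that $W\in\W^1$. Expand $\sinh n\cosh n$ and $\tanh n$ in \eqref{sys} in Taylor series. This writes $\mathcal N$ as a sum of scale invariant $k$-linear expressions with $k\ge2$, each of which maps $\W^{\mu_1}\times\dots\times\W^{\mu_k}$ to $\F^{\mu_1+\dots+\mu_k}$. On $\W^{3/4}$, the Taylor remainder of degree $k$ takes values in $\F^{3k/4}$.

Suppose that $W-S\in\W^\mu$, where $S$ is a finite sum of terms with orders in $\mathcal I$. This holds for $\mu=1$ and $S=0$. Since $W,S\in\W^{3/4}$, we have $\mathcal N(W)-\mathcal N(S)\in\F^{\mu+3/4}$. Modulo $\F^{\mu+3/4}$, $\mathcal N(S)$ is a finite sum of sources whose orders lie in the semigroup $\mathcal I$. By Lemma \ref{lem:term}, there is a finite sum $S'$ of terms with orders in $\mathcal I$ such that $\bL(W-S')\in\F^{\mu+3/4}$. Apply Lemma \ref{lem:weight} with an exponent in $(\mu+\frac12,\mu+\frac34)\setminus\mathcal I$. No constant term appears, because $W\to0$. We have thus increased $\mu$ by at least $\frac12$, and \eqref{expansion} follows by induction. The statement about derivatives is contained in the definition of $\W^\mu$. The coefficients are unique, and the expansion may be substituted into \eqref{sys} term by term.

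Finally, $|n|\le C\rho^2$ by Proposition \ref{prop:reg}(i). So $F_1$ and $F_2$ contain only sources of orders at least $4$ and $3$, respectively. By Lemma \ref{lem:term}, the terms of $\psi$ of order less than $4$, and those of $n$ of order less than $3$, are homogeneous solutions of the linear equations. Lemma \ref{lem:spec} now gives \eqref{leading}.
\end{proof}

The next result shows that logarithms are typical in the absence of symmetry.

\begin{prop}\label{prop:log}
If $\chi\ne0$ and $(\ell_1,\ell_2)\ne0$ in \eqref{leading}, then \eqref{expansion} contains a logarithmic term of order at most $5$.
\end{prop}

\begin{proof}
Suppose not. After a rotation we may assume $\ell_1\ne0$. Let $n_3$ and $\psi_5$ be the homogeneous terms of $n$ and $\psi$ of orders $3$ and $5$. Since $\mathcal I\cap[2,3]=\{2,\sqrt5,\sqrt8,3\}$, the system \eqref{sys} gives
\[
\cL_2n_3=2\chi\rho^2\,\ell\cdot\nabla h,\qquad\Delta\psi_5=-2\chi\nabla h\cdot\nabla(\rho^2n_3)-\chi^2\,\ell\cdot\nabla\rho^4 .
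\]
Here $\nabla h\cdot\nabla=-2r^{-2}(\sin\theta)^{-1}\pa_\theta$. On functions of $\theta$, let $\mathcal M=12-A_{\sqrt5}$ and $\langle f,g\rangle=\int_0^\pi fg\sin\theta\,d\theta$, and set $g_k=\sin^k\theta\cos\theta$. The exponents of $A_{\sqrt5}$ on such functions are $\sqrt5+k$. Hence $\mathcal M$ is invertible, and it is negative on functions that are odd about $\theta=\pi/2$. The $\cos\phi$ component of $n_3$ is $-4\chi\ell_1r^3f(\theta)\cos\phi$, where $\mathcal Mf=g_1$. In particular $f$ is odd.

On $\Sp$, the function $\Delta\psi_5$ must be orthogonal to the degree $5$ spherical harmonic $Y(\theta)\cos\phi$, where $Y=8\sin\theta-28\sin^3\theta+21\sin^5\theta$. The cubic polynomial $\ell\cdot\nabla\rho^4$ is orthogonal to it. After an integration by parts, the condition becomes $\langle f,Y'\sin\theta\rangle=0$. On the other hand, $\mathcal Mg_3=4g_1-8g_3$ and $\mathcal Mg_5=20g_3-30g_5$, so
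\[
Y'\sin\theta=8g_1-84g_3+105g_5=g_1+\mathcal M\big(\tfrac74g_3-\tfrac72g_5\big).
\]
Using $\langle g_1,g_3\rangle=\frac{16}{105}$ and $\langle g_1,g_5\rangle=\frac{32}{315}$, we obtain
\[
\langle f,Y'\sin\theta\rangle=\langle f,\mathcal Mf\rangle-\tfrac4{45}<0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Any harmonic function $\sigma$ on $B_1\setminus\Gamma$ gives a harmonic map \eqref{fermi} with $n=0$. For $\sigma=2h$, condition \eqref{H2} holds and $U=O(|\ln\rho|)$ locally. For $\sigma=h+r^{-1}$, condition \eqref{H1} holds and $U=O(r^{-1})$. In both cases $v=\pm a$ on $\Gamma_\pm$, but $u+\ln\sin\theta$ is unbounded. For $\sigma=h+z$, the difference $|v-\bar v|$ is comparable to $|z|\sin^4\theta$, so \eqref{rate} is sharp.

For the last example, use the norms
\[
\|W\|=\sup\big(|\psi|+|\nabla\psi|+\rho^{-2}|n|+\rho^{-1}|\nabla n|\big),\qquad\|F\|'=\sup\big(|F_1|+\rho^{-1}|F_2|\big)
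\]
on $B_1\setminus\Gamma$. By Lemma \ref{lem:barrier}(ii) and (iii), $\bL$ has a bounded right inverse $\mathcal G$ between the corresponding spaces. On the unit ball, $\|\mathcal N(W)-\mathcal N(W')\|'\le C(\|W\|+\|W'\|)\|W-W'\|$. The pair $J=(x_1,\ \rho^2+\rho^{\sqrt5}\cos\phi)$ satisfies $\bL J=0$. Hence for small $\va>0$ there is a solution $W=\va J+\mathcal G\mathcal N(W)$ with $\|W-\va J\|\le C\va^2$. It defines a map as in Theorem \ref{thm:main}(ii), with $\ell_1=\va+O(\va^2)$ and $\chi=\va+O(\va^2)$. By Proposition \ref{prop:log}, its expansion contains a logarithm.

Let $y(\rho,z)$ be the $\cos\phi$ Fourier coefficient of $n$. Then $y-\va\rho^{\sqrt5}=O(\va^2)$ and $\cL_{\sqrt5}(y-\va\rho^{\sqrt5})=O(\va^2\rho)$. Lemma \ref{lem:barrier}(i) gives $y=(\va+O(\va^2))\rho^{\sqrt5}$ in $B_{1/2}$, so the power $r^{\sqrt5}$ occurs. Finally, \eqref{fermi} implies
\[
a\rho^2\sinh n=e^{2U}(v^2-a^2)+\tfrac14\rho^4e^{-2U}.
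\]
Suppose that $(U,v)$ is $C^{4,\alpha}$ near an axis point of $B_{1/2}\setminus\{0\}$, with $\alpha<1$. Then so is $\rho^2\sinh n$, which is $O(\rho^4)$. For fixed $z$ it therefore equals a homogeneous quartic in $(x_1,x_2)$ up to an error $O(\rho^{4+\alpha})$. A quartic has only even Fourier modes, so $y=O(\rho^{2+\alpha})$. Thus $\alpha\le\alpha_*$.
\end{proof}

\section{Analyticity and the Degenerate Horizon}\label{sec8}

In this section all maps are axisymmetric.

\subsection{The lift to $\mathbb C^2$: proof of Theorem \ref{thm:an}}

Multiplication of $G$ by $\xi^c\eta^{c'}$ preserves harmonicity, so we may assume that the $p_j$ and $q_j$ are integers. Regard $G$ as a function of $\zeta\in\mathbb C^2$ through $\xi=|\zeta_1|^2$ and $\eta=|\zeta_2|^2$. The axis lifts to $Z=\{\zeta_1\zeta_2=0\}$. Writing $\pa_j=\pa/\pa\zeta_j$, we have
\[
\sum_j\bar\pa_j(G^{-1}\pa_jG)=\pa_\xi(\xi G^{-1}G_\xi)+\pa_\eta(\eta G^{-1}G_\eta)=r\operatorname{div}(G^{-1}\nabla G)=0 .
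\]
This is the Hermitian-Yang-Mills equation. Define $H$ by $G=f^*Hf$, where $f=\diag(\zeta_1^{p_j}\zeta_2^{q_j})$. By hypothesis $H$ and $H^{-1}$ are locally bounded, also near $Z$. Since $f$ is holomorphic off $Z$, we have $\bar\pa_j(G^{-1}\pa_jG)=f^{-1}\bar\pa_j(H^{-1}\pa_jH)f$. Hence, with the Laplacian of $\R^4$,
\begin{equation}\label{HYM}
\Delta H=4\sum_j(\pa_jH)^*H^{-1}\pa_jH\qquad\text{off }Z .
\end{equation}
The coefficients of this system are no longer singular.

We check that $Z$ is removable, following the pattern of Lemma \ref{lem:cont}; compare \cite[Proposition 1]{BS}. From \eqref{HYM} we obtain
\[
\Delta H\ge0,\qquad\Delta(H^{-1})=4\sum_jH^{-1}\pa_jH\,H^{-1}(\pa_jH)^*H^{-1}\ge0,\qquad\Delta\tr H\ge c|\nabla H|^2 .
\]
The set $Z$ has zero capacity. Thus $\tr(AH)$ and $\tr(AH^{-1})$ are subharmonic across $Z$ for every constant $A>0$, and $\delta^{-2}\int_{B_\delta(p)}|\nabla H|^2\to0$ at every point $p$. Let $A$ be the mean of $H$ over $B_\delta(p)$. The Poincar\'e inequality, and the mean value inequality for $\tr(A^{-1}H+AH^{-1})-2d$, show that the oscillation of $H$ on $B_{\delta/2}(p)$ tends to zero. So $H$ is continuous and lies in $H^1_{\mathrm{loc}}$. By using cutoff functions for $Z$, we see that \eqref{HYM} holds weakly across $Z$.

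A continuous $H^1$ weak solution of a system $\Delta H=Q(H,\nabla H)$, with $Q$ smooth and quadratic in $\nabla H$, is smooth \cite[Chapter VI]{Gia}. If $Q$ is real analytic, then so is the solution \cite{Mor}. Thus $H$ is real analytic.

Lastly, the function $G_{jk}=\bar\zeta_1^{p_j}\bar\zeta_2^{q_j}\zeta_1^{p_k}\zeta_2^{q_k}H_{jk}$ is invariant under rotation of each variable. The Taylor series of $H_{jk}$ at the origin therefore contains only monomials $\zeta_1^s\bar\zeta_1^{s'}\zeta_2^t\bar\zeta_2^{t'}$ with $s-s'=p_j-p_k$ and $t-t'=q_j-q_k$. Factoring out the lowest such monomial leaves a convergent power series $A_{jk}$ in $(\xi,\eta)$, and gives the stated formula. At any other point of $Z$, take the nonzero variable to be real and expand in the other one. Since $A_{jj}=H_{jj}>0$, the proof is complete. \qed

\begin{rem}\label{rem:EM}
For the Einstein-Maxwell equations the target is the complex hyperbolic plane. In horospherical coordinates it consists of the matrices $G=N^*\diag(e^{2u},1,e^{-2u})N$ with $N$ upper unitriangular in $SU(2,1)$. Up to constant factors, $N_{12}$ is the complex electromagnetic potential and $\operatorname{Im}N_{13}$ is the twist potential. Suppose that near an axis point $G$ is at bounded distance from $\diag(\rho^{-2},1,\rho^2)$. Since $N_{1k}=G_{1k}/G_{11}$, Theorem \ref{thm:an} shows that $U$, $\rho^{-2}N_{12}$, and $\rho^{-4}N_{13}$ are analytic in $(\rho^2,z)$. This is the analyticity assumed in condition (A1) of \cite{HKWX4}. At a puncture modeled on $e^{hP}$ with $P=\diag(1,0,-1)$, Theorems \ref{thm:sym} and \ref{thm:an} give a unique tangent map, the linear rate, and a convergent expansion.
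\end{rem}

\subsection{Extension of the spacetime: proof of Theorem \ref{thm:hor}}

Apply Theorem \ref{thm:an} to \eqref{G} with $p=(1,-1)$ and $q=(-1,1)$. This gives $e^{2\psi}=A_{11}/A_{22}$ and $\sinh n=\xi\eta A_{12}$. Hence $\psi$ and $n/\rho^2$ are analytic in $(\xi,\eta)$, or equivalently in $(r,z)$.

From now on set $t=\cos\theta$ and $\Phi=u+\ln\sin\theta$. We call a function analytic if it is real analytic in $(r,t)\in[0,1)\times[-1,1]$, and $O(r^2)$ will denote $r^2$ times such a function. By \eqref{Uv}, $\Phi$ and $v$ are analytic. By \eqref{vpm}, $v\mp a$ is divisible by $(1\mp t)^2$. By \eqref{leading} and axial symmetry, $\psi=\lambda+\ell_3rt+O(r^2)$.

The equations \eqref{quad} for $w$ become
\[
w_r=\frac{2e^{4\Phi}v_t}{1-t^2},\qquad w_t=-\frac{2r^2e^{4\Phi}v_r}{(1-t^2)^2}.
\]
Both right-hand sides are analytic, and by \eqref{tangent} the first equals $1/a$ at $r=0$. Therefore $w=w_0+r/a+O(r^2)$ for a constant $w_0$.

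Next let $\Theta=\bal-2\Phi=\varkappa+\ln r-\ln\sin\theta$, and define $\mathcal P$ and $\mathcal Q$ by
\begin{align*}
1+(1-t^2)\mathcal P&=\sin^2\theta\,|\Psi_\theta|^2=\tfrac14\big[(1-t^2)^2n_t^2+\cosh^2n\,(2+(1-t^2)\psi_t)^2\big],\\
\mathcal Q&=-\sin\theta\,\langle T\Psi,\Psi_\theta\rangle=\tfrac14\big[(1-t^2)n_t\,Tn+\cosh^2n\,(2+(1-t^2)\psi_t)\,T\psi\big].
\end{align*}
Since $n/\rho^2$ is analytic, we find $\mathcal P=\ell_3r+O(r^2)$, $\mathcal Q=\frac12\ell_3rt+O(r^2)$, and $|T\Psi|^2=O(r^2)$. In polar coordinates, the equations \eqref{quad} for $\varkappa$ read
\begin{align*}
T\Theta&=(1-t^2)(|T\Psi|^2-\mathcal P)-2t\mathcal Q=-\ell_3r+O(r^2),\\
\Theta_t&=t(|T\Psi|^2-\mathcal P)+2\mathcal Q=O(r^2).
\end{align*}
Thus $\Theta$ is analytic, and $e^\Theta=k(r)+O(r^2)$ with $k(r)=c(1-\ell_3r)$ for a constant $c>0$. It is essential here that $k$ does not depend on $t$.

We may now introduce ingoing coordinates $(V,\varphi)$ by
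\[
dV=d\tau+\frac{k(r)}{r^2}dr,\qquad d\varphi=d\phi+w_0\,d\tau-\frac ca\frac{dr}r .
\]
The function $\Xi=c/(ar)-(w-w_0)k/r^2$ is analytic, and \eqref{metric} takes the form
\begin{align*}
\mathbf g&=e^{2\Phi}\Big[-r^2dV^2+2k\,dV\,dr+\frac{e^{2\Theta}-k^2}{r^2}dr^2\Big]\\
&\qquad+e^{-2\Phi}\Big[e^{2\bal}d\theta^2+\sin^2\theta\,\big(d\varphi+(w-w_0)dV+\Xi\,dr\big)^2\Big].
\end{align*}
All coefficients are analytic, and for $0<\theta<\pi$ the metric is nondegenerate at $r=0$ because $c\ne0$. It therefore continues to small negative $r$, where it remains Ricci flat by analyticity. On $r=0$ the Killing field $\pa_V$ is dual to $ce^{2\Phi}dr$, and its squared norm is $O(r^2)$. Hence $r=0$ is a degenerate Killing horizon.

Finally, suppose that $\bal=0$ at $t=\pm1$. Then $(e^{2\bal}-1)d\theta^2$ is an analytic multiple of $dt^2$. The round metric, the function $t$, and the $1$-form $\sin^2\theta\,d\varphi$ are analytic on $\Sp$. It follows that $\mathbf g$ is analytic and nondegenerate at the poles as well. \qed

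\end{document}
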